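\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[The weak Dynamical Mordell-Lang theorem]{A short proof of the weak Dynamical Mordell-Lang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an orbit of a continuous self-map of a Noetherian space. Bell, Ghioca and Tucker proved that the times at which it visits a given closed set form finitely many arithmetic progressions, apart from a set of Banach density zero. We give a short, self-contained proof that uses the descending chain condition only once. A single closed set, minimal among those visited with positive density, determines the visits to every closed set up to density zero. The argument also applies to backward orbits, and it identifies the ratio of the progressions.
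\end{abstract}

\maketitle

\section{Introduction}

By the Mordell-Lang theorem of Faltings \cite{Faltings} and Vojta \cite{Vojta}, a subvariety of a complex semiabelian variety meets a finitely generated subgroup in finitely many cosets of subgroups. Replacing the subgroup by the orbit of a point under a self-map leads to the following prediction of Ghioca and Tucker \cite{GT}. Throughout, $\N=\{0,1,2,\dots\}$, and an arithmetic progression of ratio $d$ is a set $a+d\N$ with $a,d\in\N$.

\begin{conjecture}
\label{DML}
If $\Phi$ is an endomorphism of a complex quasi-projective variety $X$, then for every $x\in X(\C)$ and every closed subvariety $Y$, the return set $\{n\in\N\colon \Phi^n(x)\in Y\}$ consists of finitely many arithmetic progressions.
\end{conjecture}

The conjecture holds for \'etale maps \cite{etale}; see \cite{book} for other cases. Its analogue in characteristic $p$ is false. For instance, over $\Fp(t)$ the orbit of $(1,1)$ under $(u,v)\mapsto(tu,(1-t)v)$ visits the line $u+v=1$ exactly at the powers of $p$ (see \cite[Example~1]{Petsche}). If a sparse set of exceptions is allowed, however, the statement becomes true for purely topological reasons. Two definitions are needed to make this precise.

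\begin{definition}
The (upper) \emph{Banach density} of $S\subseteq\N$ is
$$\delta(S):=\limsup_{|I|\to\infty}\frac{|S\cap I|}{|I|},$$
with $I$ running over the finite intervals of $\N$.
\end{definition}

\begin{definition}
A topological space is \emph{Noetherian} if each descending chain of closed subsets stabilizes; equivalently, each nonempty family of closed subsets has a minimal member.
\end{definition}

The purpose of this note is to simplify the proof of the following theorem of Bell, Ghioca and Tucker \cite[Theorem~1.4]{BGT}.

\begin{theorem}
\label{main}
Suppose that $\Phi$ is a continuous self-map of a Noetherian space $X$, that $x\in X$, and that $Y\subseteq X$ is closed. Then $\{n\in\N\colon\Phi^n(x)\in Y\}$ is the union of a set of Banach density zero and finitely many (possibly no) arithmetic progressions.
\end{theorem}

The geometric form of the theorem \cite[Corollary~1.5]{BGT} follows by restricting to the orbit.

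\begin{cor}
\label{rational}
The conclusion of Theorem~\ref{main} holds when $\Phi$ is a rational self-map of a quasi-projective variety $X$ over a field $K$, the set $Y$ is Zariski closed, and the orbit of $x\in X(K)$ avoids the indeterminacy locus of $\Phi$.
\end{cor}

Several approaches to these results are known. Favre \cite[Th\'eor\`eme~2.5.8]{Favre} and Gignac \cite[Theorem~E]{Gignac} describe the limiting distribution of an orbit, the latter by classifying the measures on a Noetherian space. Petsche \cite{Petsche} treats affine varieties using recurrence on Berkovich spaces, followed by an induction on dimension. Xie \cite{Xie} obtains a quick proof for varieties from a classification of Radon measures for the constructible topology. Bell, Hu and Satriano \cite{BHS} derive a version for natural density over $\overline{\mathbb Q}$ from height estimates. Hossain \cite{Hossain} interprets the theorem as a form of Poincar\'e recurrence and generalizes it to amenable semigroups.

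The closest argument to ours is the original, elementary one in \cite{BGT}, which has two stages. In the first \cite[Lemma~2.1 and Proposition~3.1]{BGT}, a counting lemma and a minimal closed set $W$ are used to show that a return set of positive density contains one infinite progression. The second stage passes from one progression to the whole return set. It is a further Noetherian induction, over all closed subspaces and all their continuous self-maps, in which smaller invariant subspaces are built from a stabilizing chain of orbit closures.

We take two ideas from the first stage: choosing $W$ minimal, and intersecting it with $\Phi^{-d}(W)$. Our observation is that the same minimality applies to $W\cap\Phi^{-j}(Y)$ for \emph{every} closed set $Y$ and every $j$, whether or not $Y$ contains $W$ (Proposition~\ref{key}). This removes the second stage altogether. The resulting proof never changes the space, the map or the point, and it involves no closures, irreducible components, dimensions or measures. The counting lemma is also replaced by a remark about gaps.

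A \emph{coherent backward orbit} of $\Phi$ is a sequence $(x_{-n})_{n\in\N}$ in $X$ with $\Phi(x_{-n-1})=x_{-n}$ for all $n$. Reversing the direction of time in our argument gives a short proof of \cite[Theorem~1.7]{BGT} as well.

\begin{theorem}
\label{backward}
With $X$, $\Phi$ and $Y$ as in Theorem~\ref{main}, the conclusion of that theorem holds for $\{n\in\N\colon x_{-n}\in Y\}$ whenever $(x_{-n})_{n\in\N}$ is a coherent backward orbit.
\end{theorem}

Here an infinite exceptional set can be unavoidable even for an isogeny of a complex abelian surface, as Yang \cite{Yang} has recently shown.

Section~\ref{sec:lemma} contains the one combinatorial fact that we need. Section~\ref{sec:proof} proves Theorem~\ref{main}, and then Corollary~\ref{rational} and Theorem~\ref{backward}. In Section~\ref{sec:quant}, on which those proofs do not depend, we read off the ratio of the progressions and the density of the return set.

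\section{A technical lemma}
\label{sec:lemma}

It is immediate from the definition that $\delta$ is monotone and finitely subadditive, that it vanishes on finite sets, and that $\delta(S+j)=\delta(S)$ for $j\in\N$. The next lemma is a standard form of Poincar\'e recurrence; compare \cite[Lemma~2.1]{BGT} and \cite[Section~3.1]{BHS}.

\begin{lemma}
\label{gaps}
If $T\subseteq\N$ and $\delta(T)>0$, then $\delta\bigl(T\cap(T+d)\bigr)>0$ for some integer $d$ with $1\le d\le 1/\delta(T)$.
\end{lemma}

\begin{proof}
Put $N:=\lfloor 1/\delta(T)\rfloor+1$, and delete from $T$ the sets $T\cap(T+d)$ with $1\le d<N$. Any two remaining elements differ by at least $N$, since otherwise the larger one would have been deleted. So what remains has density at most $1/N<\delta(T)$, and by subadditivity one of the deleted sets has positive density.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

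Fix $X$, $\Phi$ and $x$ as in Theorem~\ref{main}, and write $S_V:=\{n\in\N\colon\Phi^n(x)\in V\}$ for $V\subseteq X$. Since $S_X=\N$ and $X$ is Noetherian, there is a closed set $W$ that is minimal subject to $\delta(S_W)>0$. Put $T:=S_W$.

\begin{prop}
\label{key}
Let $V\subseteq X$ be closed and let $j\in\N$. If $(T+j)\cap S_V$ has positive Banach density, then $\Phi^j(W)\subseteq V$, and hence $T+j\subseteq S_V$.
\end{prop}

\begin{proof}
The closed set $W':=W\cap\Phi^{-j}(V)$ satisfies $S_{W'}+j=(T+j)\cap S_V$. Thus $\delta(S_{W'})>0$, and minimality gives $W'=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{gaps} and Proposition~\ref{key} with $V=W$, there is $d\ge1$ such that $T+d\subseteq T$. Pick $a\in T$. The progressions
$$P_j:=a+j+d\N\subseteq T+j\qquad(0\le j<d)$$
cover all integers $n\ge a$. By Proposition~\ref{key} with $V=Y$, each $P_j$ either lies in $S_Y$ or meets it in a set of density zero. So $S_Y$ is the union of those $P_j$ that it contains and a set of density zero.
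\end{proof}

\begin{proof}[Proof of Corollary~\ref{rational}]
Give the orbit $\cO:=\{\Phi^n(x)\colon n\in\N\}$ the topology induced by the Zariski topology. Being a subspace of a Noetherian space, it is Noetherian. The map $\Phi$ is continuous on its domain of definition, so it restricts to a continuous map $\cO\lra\cO$. Now apply Theorem~\ref{main} to the closed subset $Y\cap\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{backward}]
In this proof only, let $S_V:=\{n\in\N\colon x_{-n}\in V\}$, and choose $W$ and $T=S_W$ by the same rule as before. Let $V$ be closed and let $j\in\N$. Since $\Phi^j(x_{-n})=x_{-(n-j)}$ for $n\ge j$, we have $T\cap(S_V+j)\subseteq S_{W\cap\Phi^{-j}(V)}$. If the left side has positive density, minimality gives $\Phi^j(W)\subseteq V$. Therefore
\begin{equation}
\label{eq:back}
\delta\bigl(T\cap(S_V+j)\bigr)>0\quad\Longrightarrow\quad n-j\in S_V\text{ for all }n\in T\text{ with }n\ge j.
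\end{equation}

By Lemma~\ref{gaps} and \eqref{eq:back} with $V=W$, there is $d\ge 1$ such that $n-d\in T$ whenever $n\in T$ and $n\ge d$. The infinite set $T$ has infinitely many elements in some residue class modulo $d$, so it contains every nonnegative member of that class. Pick $a\ge d$ in the class. The progressions $P_j:=a-j+d\N$ with $0\le j<d$ cover all integers $n\ge a$, and $P_j+j\subseteq T$. If $P_j\cap S_Y$ has positive density, then so does $T\cap(S_Y+j)$, and \eqref{eq:back} gives $P_j\subseteq S_Y$. Once again $S_Y$ is the union of some of the $P_j$ and a set of density zero.
\end{proof}

\section{Some quantitative results}
\label{sec:quant}

We return to forward orbits and keep $W$, $T$, $a$, $d$ and $P_j$ from the proof of Theorem~\ref{main}. In particular, $d\le1/\delta(T)$ and $\Phi^d(W)\subseteq W$. None of these choices involved $Y$, and $d$ can in fact be read off from the closed set
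$$Z:=\bigcap_{m\in\N}\overline{\{\Phi^n(x)\colon n\ge m\}}.$$
Parts (b) and (c) below recover the theorem of Favre, as formulated in \cite[Theorem~E]{Gignac}, with averages taken over arbitrary long intervals.

\begin{theorem}
\label{period}
Put $Z_j:=\overline{\Phi^j(W)}$ for $0\le j<d$. Then:
\begin{enumerate}
\item[(a)] $d=1/\delta(T)$;
\item[(b)] $Z$ has exactly $d$ irreducible components, namely $Z_0,\dots,Z_{d-1}$; and
\item[(c)] if a closed set $Y$ contains exactly $r$ of the $Z_j$, then $|S_Y\cap I|/|I|\to r/d$ as the length of the interval $I\subseteq\N$ tends to infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusion $a+d\N\subseteq T$ gives $\delta(T)\ge1/d$, which proves (a).

For $n\in P_j$ we have $\Phi^n(x)\in Z_j$. Hence $P_j\subseteq S_Y$ if $Z_j\subseteq Y$, while $\delta(P_j\cap S_Y)=0$ otherwise, by Proposition~\ref{key}. This proves (c).

For $m\ge a$, the closure of $\{\Phi^n(x)\colon n\ge m\}$ lies in $Z_0\cup\dots\cup Z_{d-1}$. Its return set is cofinite, so by (c) it contains every $Z_j$. Thus $Z=Z_0\cup\dots\cup Z_{d-1}$. By minimality and the subadditivity of $\delta$, the nonempty set $W$ is not a union of two proper closed subsets. So $W$ is irreducible, and therefore so is each $Z_j$.

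Finally, suppose that $Z_i\subseteq Z_j$ with $0\le i,j<d$, and put $k:=d+i-j$. By continuity,
$$\Phi^k(W)\subseteq\Phi^{d-j}(Z_j)\subseteq\overline{\Phi^d(W)}\subseteq W.$$
Hence $T$ contains both $a+d\N$ and $a+k+d\N$. As $\delta(T)=1/d$, this forces $d\mid k$, that is, $i=j$. This proves (b).
\end{proof}

\begin{remark}
Suppose that $\Phi$ is an endomorphism of a variety, that $x$ has infinite orbit, and that $C$ is a closed irreducible curve with $\delta(S_C)>0$. A proper closed subset of $C$ is finite, so it is visited only finitely often, and we may take $W=C$. Then $d=1/\delta(S_C)$ is an integer, $\Phi^d(C)\subseteq C$, and $S_C$ contains a progression of ratio $d$. This is \cite[Theorem~4.1]{BGT}.
\end{remark}

\end{document}
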